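# Sharp count of static waves in networks with point-like nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the positive static solutions of the nonlinear Schrödinger equation with finitely many point nonlinearities on an arbitrary finite metric graph. If the nonlinearity is cubic or of higher power and $m$ of the points are attractive, there are at most $2^m-1$ such solutions at every chemical potential. The bound is attained on every graph. For a star graph all positive solutions are found explicitly, with no sum rule, and their stability is determined. Unlike the symmetric line, the symmetric star supports stable asymmetric states.

## I. Introduction

Branched optical waveguides and condensate traps are commonly described by the nonlinear Schrödinger equation (NLSE) on a metric graph [1,2]. When the nonlinear response is confined to small regions, it can be modelled by delta functions [3,4]. A basic question for such a network is how many static states it supports and which of them are stable.

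Two cubic point nonlinearities on a line were treated exactly in Ref. [5], where the asymmetric states were found to be unstable. Sabirov, Yusupov, Susanto and Matrasulov [6] studied a star with three bonds. They obtained explicit solutions under the sum rule $1/\beta_1=1/\beta_2+1/\beta_3$, and observed numerically that several positive branches leave one degenerate bifurcation point. On general graphs with point nonlinearities, ground states were studied in Ref. [7]. He, Ji and Tao [8] constructed positive states peaked on prescribed sets of points at large chemical potential and analysed their norms. The number of positive solutions for a distributed nonlinearity on compact stars was considered in Ref. [9]. For point nonlinearities, the only upper bound known to us that holds on all graphs at all chemical potentials is Bézout's. For $n$ cubic points it gives $(3^n-1)/2$.

Here we obtain the optimal bound. It equals $2^m-1$, where $m$ is the number of attractive points, and it does not depend on the topology, the lengths, the vertex weights or the number of repulsive points. That this many states exist at large chemical potential is the familiar decoupled limit [8,10]. The new statement is that there are never more. We prove it by counting complex solutions in a product of sectors, in the spirit of the fixed point count for polynomial-like maps [11]. We then solve the model of Ref. [6] for any number of bonds and arbitrary attractive strengths.

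Section II reduces the problem to an algebraic system, and Section III contains the count. Sections IV and V treat the bifurcations and the stability on a star. Section VI summarizes the results.

## II. Vertex boundary conditions

Let $\Gamma$ be a connected metric graph with finitely many bonds, each finite or semi-infinite. Choose distinct points $x_1,\dots,x_n$ inside the bonds and consider

$$
i\psi_t=-\tfrac12\psi_{xx}-\sum_{j=1}^n\beta_j\,\delta(x-x_j)|\psi|^{p-1}\psi . \tag{1}
$$

Here $p\ge3$ is real and $\beta_j\ne0$. Exactly $m$ of the points are attractive, $\beta_j>0$. At each vertex we impose the type I conditions of Ref. [6],

$$
\alpha_e\psi_e\ \text{ is the same on all incident bonds } e,\qquad \sum_e\alpha_e^{-1}\partial\psi_e=0, \tag{2}
$$

where $\alpha_e>0$ are arbitrary and $\partial$ is the outgoing derivative.

Static solutions have the form $\psi=e^{i\mu t}\phi(x)$. We take $\mu>0$ and write $k=\sqrt{2\mu}$. The function $\chi=\alpha_e\phi_e$ is continuous on $\Gamma$. Put $\rho_e=\alpha_e^{-2}$, and $b_j=\beta_j\alpha_e^{-p-1}$ for the bond containing $x_j$. A positive solution is then a positive $\chi\in H^1(\Gamma)$ such that

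$$
q_\mu(\chi,\eta):=\sum_e\rho_e\int_e\left(\tfrac12\chi'\eta'+\mu\chi\eta\right)dx=\sum_jb_j\chi(x_j)^p\eta(x_j) \tag{3}
$$

for all $\eta\in H^1(\Gamma)$. In this form the $x_j$ may also be vertices, as in Refs. [7,8].

As usual for point interactions [12], the linear part can be eliminated. For $u\in\mathbb R^n$, let $\chi_u$ minimize $q_\mu(\chi,\chi)$ subject to $\chi(x_j)=u_j$. Define a symmetric positive definite matrix $A=A(\mu)$ by $u\cdot Au=q_\mu(\chi_u,\chi_u)$. The $\chi_u$ form the $q_\mu$-orthogonal complement of the functions vanishing at all $x_j$. Hence Eq. (3) is equivalent to $\chi=\chi_u$ and

$$
F(u):=Au-bu^p=0, \tag{4}
$$

where products and powers of vectors are taken componentwise.

Let $h_l$ be $\chi_u$ for the $l$-th basis vector. Truncation shows that $0\le h_l\le1$, and integration by parts gives

$$
A_{jl}=-\tfrac12\sum\rho_e\,\partial h_l(x_j),
$$

summed over the directions leaving $x_j$. Thus $A_{jl}\le0$ for $j\neq l$.

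If $h_l$ vanishes at a point other than the $x_j$, then by nonnegativity and Eq. (2) all its derivatives vanish there. By uniqueness for the linear equation, it then vanishes up to the adjacent nonlinear points. So $h_l>0$ along every path from $x_l$ that avoids the other nonlinear points. If such a path ends at $x_j$, uniqueness also gives $A_{jl}<0$. Since $\Gamma$ is connected, **$A$ is irreducible with nonpositive off-diagonal entries**, and $\chi_u>0$ exactly when $u>0$. By the Perron–Frobenius theorem, the lowest eigenvalue $\lambda>0$ of $A$ is simple and has a positive unit eigenvector $\xi$.

We also need two limits. On a short linear segment of length $L$ starting at $x_j$,

$$
\partial h_l(x_j)=k\,\frac{h_l(L)-h_l(0)\cosh kL}{\sinh kL}.
$$

Hence $A/k$ tends to a positive diagonal matrix $\mathrm{diag}(d_j)$ as $\mu\to\infty$. Next, a linear semi-infinite tail contributes $\frac12k\rho_e\chi^2$, evaluated at its origin, to $q_\mu$. The minimization therefore takes place on a compact graph and depends continuously on $k\ge0$. So $A(\mu)\to A(0)$ as $\mu\to0$, and the kernel of $A(0)$ consists of the constant vectors.

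## III. Number of positive solutions

We extend Eq. (4) to $u\in S^n$, where

$$
S=\{z\ne0:\ |\arg z|<\omega\},\qquad \omega=\frac{\pi}{p-1}\le\frac\pi2 ,
$$

and $z^p$ is the principal branch. For the cubic equation $S$ is the right half-plane. The real solutions in $S^n$ are exactly the positive ones.

Two standard facts are used.

* If a holomorphic map from a bounded domain of $\mathbb C^n$ to $\mathbb C^n$ is continuous and nonzero on the boundary, it has finitely many zeros, each of positive multiplicity. Their total multiplicity is constant under homotopies through such maps [13].
* A holomorphic function whose modulus attains its maximum on an irreducible analytic set is constant there. A compact analytic subset of a domain in $\mathbb C^n$ is finite [14].

### A. The boundary of the sector

The real-linear functions $\ell_\pm(z)=\mathrm{Re}\,z\,\sin\omega\mp\mathrm{Im}\,z\,\cos\omega$ are positive on $S$, because $2\omega\le\pi$. At every $z\in\partial S$ one of them vanishes, and

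$$
z^p=-|z|^{p-1}z\qquad(z\in\partial S). \tag{5}
$$

Suppose that $u\in\overline S^{\,n}$ and $\ell(u_j)=0$, where $\ell$ is $\ell_+$ or $\ell_-$. Then $\ell(u_j^p)=0$ by Eq. (5). For $0\le s\le1$ we get

$$
\ell\big(s(Au)_j-b_ju_j^p\big)=s\sum_{l\ne j}A_{jl}\,\ell(u_l)\le0, \tag{6}
$$

whatever the sign of $b_j$.

### B. The count with a positive source

Fix a real vector $f>0$ and consider

$$
sAu-bu^p=f,\qquad 0\le s\le1. \tag{7}
$$

Since $\ell(f_j)>0$, Eq. (6) excludes solutions on the boundary of $S^n$. The solutions are also bounded, because $R=\max|u_j|$ satisfies

$$
R^p\min|b_j|\le\|A\|_\infty R+\|f\|_\infty .
$$

Their total multiplicity in $S^n$ is therefore independent of $s$.

At $s=0$ the equations decouple into $u_j^p=-f_j/b_j$. On $S$ the argument of $z^p$ ranges over $(-p\omega,p\omega)$, and $\pi<p\omega\le3\pi/2$. So there are two simple roots if $b_j>0$, with arguments $\pm\pi/p$, and one simple root if $b_j<0$. Consequently, **$F(u)=f$ has exactly $2^m$ solutions in $S^n$, counted with multiplicity.**

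### C. Removing the source

We first show that the zeros of $F$ in $S^n$ are isolated. If $F(u)=0$ at a boundary point of $S^n$, then $\ell(u_j)=0$ for some $j$ and $\ell$. Equation (6) gives $\ell(u_l)=0$ whenever $A_{jl}<0$. By irreducibility, all components of $u$ lie on $\partial S$.

Let $V$ be an irreducible component of the zero set in $S^n$. It is bounded by the estimate above. The function $g(u)=\exp\big(u_1^{(p-1)/2}\big)$ satisfies $|g|>1$ on $V$, and $|g|=1$ at every limit point of $V$ on the boundary of $S^n$. Thus $|g|$ attains its maximum on $V$, and $g$ is constant there. It follows that $V$ has no boundary limit points. It is compact, hence a single point. Irreducible components are locally finite, so all zeros are isolated.

Now choose the source

$$
f_\kappa=F(\kappa\xi)=\kappa\lambda\xi-\kappa^pb\xi^p .
$$

It is positive for small $\kappa>0$ and tends to zero with $\kappa$. Surround any finite collection of zeros of $F$ by small disjoint closed balls in $S^n$. For small $\kappa$, the equation $F=f_\kappa$ has the same total multiplicity in each ball as $F=0$. It also has the solution $\kappa\xi$, which lies outside these balls. By Section III B, the zeros of $F$ in $S^n$ have total multiplicity **at most $2^m-1$**.

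If all points are attractive, equality holds. Indeed, a boundary zero has all its components on $\partial S$, so Eq. (5) gives

$$
\bar u\cdot Au=-\sum_j b_j|u_j|^{p+1}\le 0 ,
$$

and hence $u=0$. Near the origin, convexity of $\overline S^{\,n}$ gives $|F(u)-F(v)|\ge\frac12\lambda|u-v|$. Thus $0$ is an isolated zero in $\overline S^{\,n}$, and $\kappa\xi$ is the only solution of $F=f_\kappa$ near it and is simple. As $\kappa\to0$, the other $2^n-1$ solutions must approach the zeros of $F$ in $S^n$.

### D. Large and small chemical potential

Put $u=k^{1/(p-1)}v$ and consider the real system $(A/k)v=b|v|^{p-1}v$. Let $J$ be a nonempty set of attractive points. At $\mu=\infty$ there is a nondegenerate solution with $v_j=(d_j/b_j)^{1/(p-1)}$ on $J$ and $v_j=0$ elsewhere. It persists for large $\mu$ by the implicit function theorem.

The components outside $J$ solve a linear system with nonnegative right-hand side. Its matrix is the corresponding block of $A/k-\mathrm{diag}(b|v|^{p-1})$. This block is positive definite for large $\mu$ and has nonpositive off-diagonal entries, so its inverse is nonnegative. Hence $v\ge0$, and irreducibility gives $v>0$. This produces $2^m-1$ distinct positive solutions.

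Now let $m=n$ and $\mu\to0$. Then $\lambda\to0$, the vector $\xi$ tends to a positive constant vector, and the other eigenvalues stay away from zero. Pairing Eq. (4) with $\xi$ and with $u$ shows that every positive solution satisfies $C^{-1}\lambda\le|u|^{p-1}\le C\lambda$. Write $u=\lambda^{1/(p-1)}(a\xi+z)$ with $z\perp\xi$, and let $\Pi$ project onto $\xi^\perp$. Then

$$
a=\xi\cdot b(a\xi+z)^p,\qquad z=\lambda A^{-1}\Pi\, b(a\xi+z)^p .
$$

In the limit $z=0$, and $a$ is the unique positive root of $a=a^p\,\xi\cdot b\xi^p$. This root is simple, so the implicit function theorem gives exactly one positive solution for small $\mu$. We have proved the following.

> **Theorem 1.** Let $p\ge3$. On every graph of Section II and for every $\mu>0$, Eqs. (1) and (2) have at most $2^m-1$ positive static solutions. Their number equals $2^m-1$ for all sufficiently large $\mu$. If $m=n$, Eq. (4) has exactly $2^n-1$ solutions in $S^n$ for every $\mu>0$, counted with multiplicity, and exactly one of them is positive for small $\mu$.

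Thus, in an attractive network, new positive states appear only when complex solutions of this fixed family become real.

### E. A repulsive background

The bound extends to a distributed repulsive nonlinearity, such as the one studied on the line in Ref. [15]. Add $\int_\Gamma\gamma|\chi|^{p-1}\chi\eta\,dx$ to the left side of Eq. (3), where $\gamma\ge0$ is bounded. We claim that *there are at most $2^m-1$ nondegenerate positive solutions*, that is, solutions with invertible real linearization.

Divide the part of $\Gamma$ within distance $1/h$ of a fixed point into intervals of length at most $h$. Move the mass of $\gamma\,dx$ on each interval to one point different from the $x_j$, and discard the remaining tails. The resulting measure $\gamma_h$ satisfies

$$
\Big|\int G\,d\gamma_h-\int G\gamma\,dx\Big|\le\|\gamma\|_\infty\Big(h\|G'\|_{L^1}+\int_{\rm tails}|G|\,dx\Big).
$$

Apply this to $G=\chi^p\eta$ and $G=\chi^{p-1}\eta\zeta$, with $\eta,\zeta$ in the unit ball of $H^1$. At a fixed solution $\chi$, the modified equation and its linearization converge in norm to the original ones. The same inequality bounds the second derivatives uniformly in $h$ near $\chi$.

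By the contraction principle, each nondegenerate positive solution persists for small $h$. The perturbed solution is positive at the attractive points. Testing with its negative part shows that it is nonnegative, and hence positive. The modified problem has $m$ attractive and finitely many repulsive points, so Theorem 1 proves the claim.

## IV. Exact solutions and bifurcations

Consider a star with $n\ge2$ bonds $[0,\infty)$ and $p=3$. Bond $j$ carries one point of strength $\beta_j>0$ at $x=c$. As in Ref. [6] we take $\alpha_j=\sqrt{\beta_j}$, but we impose no sum rule. Define

$$
B=\sum_j\beta_j^{-1},\quad P_j=\frac1{B\beta_j},\quad y=2kc,\quad \varepsilon=e^{-y},\quad\theta=\frac2{1+e^y},
$$

so that $\rho_j=b_j=BP_j$. The linear equation and the vertex conditions give

$$
\chi_j(x)=\begin{cases}\dfrac{U\sinh k(c-x)+u_j\sinh kx}{\sinh kc},&x\le c,\\[2mm] u_je^{-k(x-c)},&x\ge c,\end{cases}\qquad U=\frac{\sum_lP_lu_l}{\cosh kc}.
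$$

With $u_j=\sqrt{k/(1-\varepsilon)}\,w_j$, the jump conditions at $x=c$ become

$$
w_j-w_j^3=\theta\sum_lP_lw_l . \tag{8}
$$

As in the fully connected self-trapping model [16], all $w_j$ are roots of one cubic. It has at most two positive roots. One possibility is the uniform solution $w_j=\sqrt{1-\theta}$.

Otherwise $w_j=a$ on a nonempty proper set $J$ of bonds and $w_j=ra$ on the rest, with $r\ne1$. Put $P=\sum_{j\in J}P_j$ and $Q=1-P$. Subtracting the two distinct equations (8) gives $a$, and either of them then gives $\theta$. The result is

$$
a^2=\frac1{1+r+r^2},\qquad e^{2\sqrt{2\mu}\,c}=E(r):=1+\frac{2(P+Qr^3)}{r(1+r)} . \tag{9}
$$

Conversely, every $r>0$ gives a solution. The pairs $(J,r)$ and $(J^c,1/r)$ describe the same state. There is therefore one curve for each of the $2^{n-1}-1$ partitions of the bonds into two groups.

The shape of these curves follows from

$$
E(r)=\frac{2P}r+2Qr+(Q-P)\frac{1-r}{1+r},\qquad E''(r)=\frac{4P}{r^3}+\frac{4(Q-P)}{(1+r)^3}>0 .
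$$

Thus $E$ is strictly convex and tends to infinity at both ends. Also $E(1)=2$ and $E'(1)=\frac32(Q-P)$. Its minimum is the unique positive zero of

$$
\Delta=P(1+2r)-Qr^3(2+r)=-\tfrac12r^2(1+r)^2E'(r). \tag{10}
$$

For $e^y>2$, Eq. (9) has exactly one root $r<1$ and one root $r>1$. This gives the complete bifurcation diagram.

> **Theorem 2.** The positive solutions on the star are the uniform solution and the $2^{n-1}-1$ curves (9). Every curve crosses the uniform branch at $\mu_*=(\ln2)^2/(8c^2)$, and there are no other crossings. The crossing is a pitchfork if $P=1/2$. Otherwise it is transcritical, and the curve has exactly one fold, located below $\mu_*$. For every $\mu>\mu_*$ there are exactly $2^n-1$ positive solutions.

The sum rule of Ref. [6] is the condition $P_1=1/2$. It is not needed for solvability, and its effect is to turn one transcritical crossing into a pitchfork, with $E=r+1/r$.

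For the strengths $\beta=(2/3,1,2)$ used there, the weights are $(1/2,1/3,1/6)$. One pitchfork and two transcritical curves then pass through the same point, which accounts for the reported coexistence of subcritical and supercritical branches. For three equal strengths, the three transcritical curves are related by permutations and coincide in a plot of the norm.

## V. Stability

We remain on the star. Let

$$
N=\int_\Gamma|\phi|^2dx,\qquad H=\tfrac12\int_\Gamma|\phi'|^2dx-\tfrac12\sum_j\beta_j|\phi_j(c)|^4 .
$$

The second variation of $H+\mu N$ splits into operators $L_+$ and $L_-$, acting on real and imaginary perturbations. By the orthogonal decomposition of Section II, their negative indices and kernel dimensions are those of $A-3\,\mathrm{diag}(bu^2)$ and $A-\mathrm{diag}(bu^2)$. The latter matrix annihilates $u>0$. By Perron–Frobenius, $L_-\ge0$ and its kernel is spanned by $\phi$.

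We use the standard criterion [17–20] in the following form.

* If $L_+$ is invertible with one negative eigenvalue and $dN/d\mu>0$, the second variation is coercive on perturbations orthogonal to $\phi$ and $i\phi$. The state is then a strict local minimizer of $H$ at fixed $N$, up to phase. Solutions that conserve $H$ and $N$ and start near its orbit stay near it. We call it *stable*.
* If $L_+$ has at least two negative eigenvalues, or is invertible with one and $dN/d\mu<0$, then $L_+$ has a negative direction in $\phi^\perp$. The quotient $\langle L_+v,v\rangle/\langle L_-^{-1}v,v\rangle$ has a negative minimum $-\Omega^2$ on $\phi^\perp$, attained because point values are weakly continuous in $H^1$. The linearized equation has the growth rate $\Omega>0$. We call the state *unstable*.

Up to a positive factor, the matrix for $L_+$ is

$$
D-\theta\,\mathbf P\mathbf P^T,\qquad D=\mathrm{diag}\big(P_j(1-3w_j^2)\big),\qquad \mathbf P=(P_1,\dots,P_n)^T. \tag{11}
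$$

To find the slope of the norm, define $\Lambda>0$ by $\Lambda^{-2}=(1-\varepsilon)^{-2}\sum_jP_jw_j^4$. On a solution $H+\mu N=B\mu\Lambda^{-2}$, and the $\mu$-derivative of this quantity along a branch is $N$. Therefore

$$
\frac{dN}{dy}=\frac B2\,(3\partial_y+y\partial_y^2)\Lambda^{-2}=\frac{B\varepsilon}{\Lambda^3}\left[(3-y)\Lambda_\varepsilon-y\varepsilon\Lambda_{\varepsilon\varepsilon}+\frac{3y\varepsilon\Lambda_\varepsilon^2}{\Lambda}\right]. \tag{12}
$$

For the uniform state, the eigenvalues of (11) relative to $\mathrm{diag}(P_j)$ are $2\theta-2<0$ and, with multiplicity $n-1$, $3\theta-2$. The latter is positive exactly for $\mu<\mu_*$. Here $\Lambda=1+\varepsilon$, so (12) is positive for $y<\ln2$. The uniform state is stable below $\mu_*$ and unstable above it.

For the other states choose $r<1$, so that $J$ is the set of peaks, and put $\sigma=r(1+r)$. Then

$$
1-3w_j^2=-\frac{(1-r)(2+r)}{1+\sigma}\quad(j\in J),\qquad 1-3w_j^2=\frac{(1-r)(1+2r)}{1+\sigma}\quad(j\notin J).
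$$

Two or more peaks give at least two negative directions of (11), and hence instability. For one peak,

$$
\frac{\det(D-\theta\mathbf P\mathbf P^T)}{\det D}=1-\theta\,\mathbf P\cdot D^{-1}\mathbf P=\frac{2\Delta}{(P+Qr)(1-r)(2+r)(1+2r)} .
$$

A negative rank-one perturbation raises the index by at most one. So $L_+$ is invertible with index one if $\Delta>0$, and has index two if $\Delta<0$. By Eq. (10) and convexity, $\Delta>0$ whenever $\mu>\mu_*$.

It remains to evaluate (12) for $\Delta>0$. Put

$$
Y=P+Qr^3,\quad Z=P+Qr^4,\quad W=P+Qr^6,\quad K=2Y^2-W .
$$

Equations (9) and (10) give $\varepsilon=\sigma/(\sigma+2Y)$ and $d\varepsilon/dr=2\Delta/(\sigma+2Y)^2$. Since $W+\sigma Y=(1+\sigma)Z$,

$$
\Lambda=\frac{(1-\varepsilon)(1+\sigma)}{Z^{1/2}}=\frac{W+\varepsilon K}{Z^{3/2}} .
$$

Direct differentiation yields

$$
\frac d{dr}\frac W{Z^{3/2}}=-\sigma M,\qquad \frac d{dr}\frac K{Z^{3/2}}=(\sigma+2Y)M,\qquad M=\frac{6PQr^2(1-r)}{Z^{5/2}} .
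$$

These two contributions cancel in $d\Lambda/dr$. Hence $\Lambda_\varepsilon=K/Z^{3/2}$ and $\Lambda_{\varepsilon\varepsilon}=(\sigma+2Y)^3M/(2\Delta)$. By Eq. (12), $dN/d\mu$ has the sign of

$$
T=(3-y)KZ+3y\sigma\left[\frac{K^2}{2Y(1+\sigma)}-\frac{PQr^2(1-r)(\sigma+2Y)^2}{\Delta}\right]. \tag{13}
$$

As $\mu\to\infty$ we have $r\to0$ and $T/y\to P^2(1-2P)$. For $P=1/2$, Eq. (9) gives $\Lambda^{-2}=\frac12[1-(e^{2y}-1)^{-2}]$. Then (12) has the sign of $3-y-3y\coth y$, which is negative, in agreement with the result on the line [5].

Finally, let $P\le1/3$ and $y\ge3$. From $\Delta>0$ we get $Qr^3<P$, so $Y<2P$. Since $e^y>20$, it follows that $r<\sigma<2Y/19<P/4$, and then $Qr^3<P/576$. Consequently

$$
Y<1.01P,\quad K<-0.3P,\quad\Delta>0.9P,\quad1+\sigma<1.1,\quad\sigma+2Y<2.2P .
$$

The first term in the bracket of (13) exceeds $0.04P$, while the subtracted term is less than $0.34P^4<0.02P$. Also $(3-y)KZ\ge0$, so $T>0$.

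> **Theorem 3.** The uniform state is stable for $\mu<\mu_*$ and unstable for $\mu>\mu_*$. Every nonuniform positive state with two or more peaks is unstable. A state with one peak is stable if $\Delta>0$ and $T>0$. It is unstable if $\Delta<0$, or if $\Delta>0$ and $T<0$. In particular, at large $\mu$ the state peaked on bond $j$ is stable exactly when $P_j<1/2$. If $P_j\le1/3$ it is stable for all $\mu\ge9/(8c^2)$, and if $P_j=1/2$ it is always unstable.

The theorem leaves undecided only the bifurcation point and the points where $\Delta$ or $T$ vanishes. For $\mu\ge9/(8c^2)$, a star with $n\ge3$ equal strengths has exactly $n$ stable positive states, whereas the line with two equal points has none. In the same range, exactly two of the seven positive states for $\beta=(2/3,1,2)$ are stable.

## VI. Conclusions

We have shown that a network with $m$ attractive point nonlinearities of power $p\ge3$ has at most $2^m-1$ positive static states, and that every such network reaches this number. The bound uses only the positivity, sign pattern and irreducibility of $A$. It therefore holds also for the discrete NLSE $(-\Delta_G+\mu)u=bu^p$ on any finite connected graph $G$, at any coupling strength.

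On the star, all positive branches are explicit without a sum rule, the degenerate bifurcation is resolved, and branching is seen to stabilize asymmetric states. Such multistability may be useful for switching in branched waveguides and traps.

For $1<p<3$ the sector $S$ is not convex and the argument of Section III fails. We do not know whether the bound holds throughout that range. Sign-changing states have not been considered.

## References

1. Z. Sobirov, D. Matrasulov, K. Sabirov, S. Sawada and K. Nakamura, Phys. Rev. E **81**, 066602 (2010).
2. A. Kairzhan, D. Noja and D. E. Pelinovsky, J. Phys. A **55**, 243001 (2022).
3. B. A. Malomed and M. Ya. Azbel, Phys. Rev. B **47**, 10402 (1993).
4. L. Tentarelli, *A general review on the NLS equation with point-concentrated nonlinearity*, Commun. Appl. Ind. Math. **14** (2023).
5. T. Mayteevarunyoo, B. A. Malomed and G. Dong, Phys. Rev. A **78**, 053601 (2008).
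6. K. K. Sabirov, J. R. Yusupov, H. Susanto and D. U. Matrasulov, *Networks with point like nonlinearities*, arXiv:1901.10474.
7. F. Boni, S. Dovetta and E. Serra, arXiv:2312.07092.
8. Z. He, C. Ji and Y. Tao, arXiv:2512.06445.
9. C. De Coster and M. Martínez-Teruel, arXiv:2611.32408.
10. R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).
11. T.-C. Dinh and N. Sibony, J. Math. Pures Appl. **82**, 367 (2003).
12. F. Erman and H. Uncu, arXiv:1911.08923.
13. N. G. Lloyd, *Degree Theory* (Cambridge University Press, 1978).
14. E. M. Chirka, *Complex Analytic Sets* (Kluwer, 1989).
15. D. Barbera, F. Boni, S. Dovetta and L. Tentarelli, arXiv:2503.21700.
16. J. C. Eilbeck, P. S. Lomdahl and A. C. Scott, Physica D **16**, 318 (1985).
17. N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973).
18. M. I. Weinstein, Comm. Pure Appl. Math. **39**, 51 (1986).
19. M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **74**, 160 (1987).
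20. M. Grillakis, Comm. Pure Appl. Math. **41**, 747 (1988).
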